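# Loday's realization of the Stasheff polytope from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Loday's points span the Stasheff polytope (associahedron). All the faces, and the inclusions between them, are read off from the equality case of one termwise inequality.

## Introduction

Loday [L] attached a point $M(t)$ with integer coordinates to each planar binary tree $t$, and proved that the convex hull of these points realizes the Stasheff polytope [St1]. See [PSZ] for a survey. His proof relies on the theorem that a suitably truncated simplex is an associahedron [St2, Appendix]. Later proofs go through a system of half-spaces [HL, MTTV], a normal fan [CL], or a Minkowski sum [P]. Each of them describes such an auxiliary object and matches it with the points $M(t)$.

Here we work with the convex hull alone. We write the value of a linear form at $M(t)$ as a sum over the pairs of leaves of $t$, and bound each term by a number that does not depend on $t$. As a result:

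– the face poset comes directly from the definition of a face,

– trees are handled only by contracting edges, with no rotations, nested sets or compatible diagonals,

– the truncation theorem is obtained at the end instead of being assumed.

The ingredients are known, and our contribution is the shortcut that combines them. The closest work is that of Postnikov [P, Theorem 7.4 and Section 8], who also starts from an arbitrary linear form. Our upper bound is the support function of his Minkowski sum. He describes the faces of that sum by nested sets, computes its vertices, and then translates into trees; Proposition 2.3 replaces these three steps. The shortest other proof we know [MTTV, Proposition 1] checks the facet inequalities, shows that two crossing ones cannot both be tight, identifies the solutions of the remaining linear systems, and intersects facets. None of this is needed here. Counting pairs of leaves is borrowed from [G] and [LP]. The tree $\tau(c)$ below is the Cartesian tree of [V] with ties allowed, and the relation between labellings and contractions is standard (cf. [PRW, Section 3]). The proof uses no result from these papers.

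**Convention.** We fix $n\ge1$ and write $\langle c,x\rangle=\sum_i c_ix_i$ for $c,x\in\mathbf R^n$. A (nonempty) *face* of a polytope is the set of its points where some form $\langle c,-\rangle$ is maximal; $c=0$ is allowed. If the polytope is the convex hull of a finite set, this face is the convex hull of the maximizing points of that set.

## 1. The convex hull of Loday's points

Let $T_n$ be the set of planar rooted trees with leaves $0,1,\dots,n$, from left to right, in which every internal vertex, or *node*, has at least two inputs. The root is drawn at the bottom. We write $s\le s'$, and say that $s$ *refines* $s'$, if $s'$ is obtained from $s$ by contracting a (possibly empty) set of internal edges. A realization of the Stasheff polytope $\mathcal K^{n-1}$ is a convex polytope whose poset of faces is isomorphic to $(T_n,\le)$.

For two leaves $p<q$, let $p\wedge q$ be the node where their paths to the root join. The *gap* $i$, for $1\le i\le n$, is the space between the leaves $i-1$ and $i$. We say that it *falls on* the node $(i-1)\wedge i$. Thus a node receives the gaps that separate its inputs. If the leaves above a node are $p,\dots,q$, then the gaps falling on it or above it are $p+1,\dots,q$.

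Let $Y_n\subset T_n$ be the set of binary trees. In $t\in Y_n$ each node receives exactly one gap, and we name the node after this gap. If the node $i$ has $a_i$ leaves above its left input and $b_i$ leaves above its right input, Loday's point is
$$M(t)=(a_1b_1,\dots,a_nb_n)\in\mathbf R^n .$$
Let $K$ be the convex hull of all the points $M(t)$. For $s\in T_n$ put
$$F(s)=\operatorname{conv}\{M(t)\mid t\in Y_n,\ t\le s\}.$$

**1.1 Theorem** (Loday). *The map $s\mapsto F(s)$ is an isomorphism from $T_n$ onto the poset of faces of $K$. If $s$ has $m$ nodes, then $F(s)$ has dimension $n-m$. In particular $K$ is a realization of $\mathcal K^{n-1}$, of dimension $n-1$, and the points $M(t)$ are its distinct vertices.*

Section 2 is devoted to the proof.

## 2. Linear forms on the convex hull

**2.1 Labellings.** We say that $c\in\mathbf R^n$ *labels* the tree $s\in T_n$ if $c_i\ge c_j$ whenever the gap $j$ falls on the same node as the gap $i$, or above that node. Equivalently, the gaps falling on a node share one value of $c$, called the label of the node, and the labels weakly increase towards the root. The labelling is *strict* if the two ends of every internal edge have different labels.

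**2.2 Lemma.** *Every $c\in\mathbf R^n$ strictly labels exactly one tree $\tau(c)\in T_n$, and every tree arises in this way. Moreover, $c$ labels $s$ if and only if $s\le\tau(c)$.*

*Proof.* In a strictly labelled tree the root must receive exactly the gaps where $c$ is largest. These gaps cut the row of leaves into the leaf sets of the subtrees grafted on the root, and the same rule applies in each piece with more than one leaf. This recursion both determines $\tau(c)$ and constructs it. Any tree is strictly labelled by assigning to each node the number of leaves above it.

If $c$ labels $s$, contract the edges whose ends have equal labels. The labelling becomes strict, so the result is $\tau(c)$. Conversely, if $s$ contracts onto $\tau(c)$, giving each node of $s$ the label of its image shows that $c$ labels $s$. $\square$

**2.3 Proposition.** *For all $c\in\mathbf R^n$ and $t\in Y_n$,*
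$$\langle c,M(t)\rangle\ \le\ h(c):=\sum_{0\le p<q\le n}\max(c_{p+1},\dots,c_q).$$
*Given $s\in T_n$, equality holds for all binary trees $t\le s$ if and only if $s\le\tau(c)$.*

*Proof.* Exactly $a_ib_i$ pairs of leaves $p<q$ join at the node $i$ of $t$, so
$$\langle c,M(t)\rangle=\sum_{0\le p<q\le n}c_{p\wedge q}.$$
The gap of the node $p\wedge q$ separates $p$ from $q$, so it is one of $p+1,\dots,q$. This proves the inequality term by term.

Suppose that $t\le s\le\tau(c)$. Then $c$ labels $t$ by Lemma 2.2. The gaps $p+1,\dots,q$ all fall on or above $p\wedge q$, so $c_{p\wedge q}=\max(c_{p+1},\dots,c_q)$, and equality holds.

Conversely, suppose that equality holds for all binary $t\le s$. Take any gap $i$, let $v$ be the node of $s$ on which it falls, and let $p,\dots,q$ be the leaves above $v$. Group the inputs of $v$ into those to the left and those to the right of the gap $i$, then refine further in any way to a binary tree $t$. In $t$ we have $p\wedge q=i$, so equality in the term $(p,q)$ gives $c_i=\max(c_{p+1},\dots,c_q)$. Since $i$ was arbitrary, $c$ labels $s$, and $s\le\tau(c)$ by Lemma 2.2. $\square$

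*Proof of Theorem 1.1.* Let $\Phi$ be the face of $K$ on which $\langle c,-\rangle$ is maximal. Since $\tau(c)$ has a binary refinement, the maximum is $h(c)$, and Proposition 2.3 says that
$$F(s)\subset\Phi\iff s\le\tau(c).\tag{$*$}$$
Taking $s$ binary, so that $F(s)=\{M(s)\}$, we get $\Phi=F(\tau(c))$. As $c$ ranges over $\mathbf R^n$, the face $\Phi$ ranges over all faces and $\tau(c)$ over all trees. Hence the faces of $K$ are exactly the sets $F(s')$ for $s'\in T_n$, and $(*)$ becomes
$$F(s)\subset F(s')\iff s\le s'.$$
So $F$ is an isomorphism of posets.

It remains to find the dimensions. Contracting one edge at a time, we can place any tree in a chain $s_n<\dots<s_1$ where $s_m$ has $m$ nodes. The corresponding $n$ faces have strictly increasing dimensions. They all lie in the hyperplane $\sum_i x_i=\binom{n+1}2$, because the coordinates of $M(t)$ count each pair of leaves once. Their dimensions are therefore $0,1,\dots,n-1$, that is, $\dim F(s_m)=n-m$. $\square$

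**Example: $n=3$.** Write trees as bracketings of the leaves. For $c=(1,2,2)$ we have $\tau(c)=(01)23$ and $h(c)=11$.

| $t$ | $((01)2)3$ | $(01)(23)$ | $(0(12))3$ | $0((12)3)$ | $0(1(23))$ |
|---|---|---|---|---|---|
| $M(t)$ | $(1,2,3)$ | $(1,4,1)$ | $(2,1,3)$ | $(3,1,2)$ | $(3,2,1)$ |
| $\langle c,M(t)\rangle$ | $11$ | $11$ | $10$ | $9$ | $9$ |

The bound is reached by the two binary refinements of $(01)23$, which span an edge of the pentagon.

**2.4 The facets.** By Theorem 1.1 the facets of $K$ correspond to the trees with two nodes. Suppose that the upper node carries the leaves $r,\dots,r+k$, where $1\le k\le n-1$. This tree is $\tau(c)$ for the vector $c$ equal to $-1$ on the gaps $r+1,\dots,r+k$ and to $0$ elsewhere, and $h(c)=-\binom{k+1}2$. So $K$ is cut out of the hyperplane $\sum_i x_i=\binom{n+1}2$ by the inequalities
$$x_{r+1}+\dots+x_{r+k}\ \ge\ \binom{k+1}2,\qquad 1\le k\le n-1,\quad 0\le r\le n-k .$$
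This recovers the truncated simplex from which [L] starts.
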